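\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem*{theo}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\gll}{\mathfrak{gl}}
\newcommand{\Le}{\mathsf e}
\newcommand{\Lf}{\mathsf f}
\newcommand{\Lh}{\mathsf h}
\newcommand{\wI}{\mathsf I}
\newcommand{\wB}{\mathsf B}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HOM}{\mathrm{HOM}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\Crel}{\mathcal C^{\sll_2}(R)}
\tikzset{over/.style={preaction={draw=white,line width=4pt,-}}}

\title[The $\sll_2$-symmetry of Khovanov--Rozansky homology]
{A short proof of the $\sll_2$-symmetry of equivariant Khovanov--Rozansky homology}
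\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qi, Robert, Sussan and Wagner showed that $\sll_2$ acts on equivariant
$\gll_N$-link homology. We give a short proof of their theorem. Up to homotopy,
the ordinary Reidemeister maps can fail to commute with the action only by a
linear combination of dots, and this combination is easily seen to vanish.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Polynomial vector fields on the line act on several link homologies. Khovanov
and Rozansky \cite{KRWitt} found such an action on triply graded homology, and
introduced the twists that make it commute with the differential. On their
$\gll_N$-homology \cite{KR}, the operator of degree $-2$ was studied by Wang
\cite{Wang}. Qi, Robert, Sussan and Wagner obtained an action on foams
\cite{QRSW22} by differentiating the evaluation formula of \cite{RW}. They then
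proved the following theorem.

\begin{theo}[\cite{QRSW23}]
Work over a commutative ring in which $2$ is invertible.
\begin{itemize}
\item Equivariant $\gll_N$-homology carries a graded $\sll_2$-module structure
which is a link invariant. The invariance holds already for complexes, in the
relative homotopy category (Theorem~\ref{thm:inv}, Corollary~\ref{cor:framed}).
\item Links and cobordisms map functorially to a category of complexes of webs
and foams which is enriched in graded $\sll_2$-modules (Theorem~\ref{thm:functor}).
\item For $N=2$, the highest weight of the rational homology of a knot modulo
torsion is its Rasmussen invariant, up to normalization (Theorem~\ref{thm:s}).
\item A ribbon concordance from $L_0$ to $L_1$ exhibits the homology of $L_0$ as
an $\sll_2$-direct summand of that of $L_1$ (Corollary~\ref{cor:ribbon}).
\item In characteristic $p$, each of the generators $\Le$ and $\Lf$ defines a
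$p$-DG structure on link homology (Theorem~\ref{thm:pdg}).
\end{itemize}
\end{theo}

Most of the work lies in the first item, since the usual Reidemeister maps need
not commute with $\sll_2$. The proof in \cite[Section 4]{QRSW23} therefore
establishes invariance anew. It moves twists through crossings by means of
resolutions in an auxiliary variable, and then simplifies the complex of each
move equivariantly, mostly through short exact sequences. Gu\'erin and Roz also
go move by move in their extension to the Witt algebra \cite{GR25}. The colored
theory \cite{GR26} and the action on skein lasagna modules \cite{QRSWW} build on
these results.

In this paper we keep the usual Reidemeister map $\varphi$ and differentiate it.
Up to homotopy, every chain map between the two sides of a move is a polynomial
in dots times $\varphi$. For degree reasons,
\[
\Le[\varphi]=\Lh[\varphi]=0,\qquad \Lf[\varphi]=\lambda[\varphi]
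\]
for a linear form $\lambda$. For a curl, and for the second move on parallel
strands, one line of computation gives $\lambda=0$. The other second move is a
composite of the parallel one with births and saddles. For the third move,
joining two strands reduces to the previous cases, and this again forces
$\lambda=0$. No formula for the last two maps is needed, and their complexes are
never written down. A single truncation lemma then gives all the isomorphisms in
the relative homotopy category, including those which move twists. It also
follows that the invariant does not depend on the parameters $t_1,t_2$ of
\cite{QRSW23}.

We quote no result about $\sll_2$-actions. Our main input is the invariance and
functoriality of the underlying link homology \cite{ETW}, on which
\cite{QRSW23} also relies. It is stated in Section~\ref{sec:lh}.

Several ideas are borrowed. Section~\ref{sec:foams} is a condensed form of the
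construction in \cite{QRSW22}. The rigidity of simple tangles is due to Khovanov
\cite{Khcob} and Bar-Natan \cite{BN}, and to \cite{ETW} for $\gll_N$; simplicity
also appears in \cite{GR26}. Arguments of this kind have been used for other
structures on link homology, for instance in \cite{GHM, Sano}. Versions of the
cobordism formula \eqref{eq:cob} are in \cite{GR25, QRSWW}. As in \cite{QRSW23},
the two topological applications rest on \cite{Khfrob} and \cite{Zemke, LZ}. Our
contribution is the proof of invariance.

\subsection{Outline}
Section~\ref{sec:hom} contains the truncation lemma, and
Section~\ref{sec:foams} constructs the action on foams. Invariance is proved in
Section~\ref{sec:inv}. Cobordisms are treated in Section~\ref{sec:funct}, and the
Rasmussen invariant and characteristic $p$ in Section~\ref{sec:special}.

\subsection{Conventions}
Fix $N\geq1$ and a commutative ring $\Bbbk$ containing $\frac12$. Put
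\[
R=\Bbbk[X_1,\dots,X_N]^{S_N}=\Bbbk[E_1,\dots,E_N],\qquad
A=R[x]\big/\textstyle\prod_i(x-X_i),
\]
where $E_i$ is the $i$th elementary symmetric polynomial and
$\deg X_i=\deg x=2$. Tensor products are over $R$ unless indicated. The Lie
algebra $\sll_2$ acts on $\Bbbk[X_1,\dots,X_N]$, and on $R$, by the derivations
\[
\Le=-\sum_i\frac{\partial}{\partial X_i},\qquad
\Lf=\sum_iX_i^2\frac{\partial}{\partial X_i},\qquad
\Lh=[\Le,\Lf]=-\deg .
\]
On every module below, $\Le$ has degree $-2$, $\Lf$ has degree $2$, and $\Lh$
acts as minus the degree. An element is \emph{invariant} if $\sll_2$ kills it.
The symbols $q$ and $t$ raise the internal and the cohomological degree by one.

\section{Homological background}\label{sec:hom}

An \emph{equivariant module} is a graded $R$-module with an $\sll_2$-action such
that $g(am)=g(a)m+a\,g(m)$. The tensor product of two equivariant modules is
equivariant. Take the homotopy category of complexes of equivariant modules, and
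invert the equivariant chain maps which are homotopy equivalences over $R$. The
result is the \emph{relative homotopy category} $\Crel$. Isomorphic objects of
$\Crel$ have isomorphic cohomology, as equivariant modules.

\begin{lem}\label{lem:roof}
Let $M$, $C$, $C'$ be bounded complexes of equivariant modules, and let
$\mu\colon M\otimes C\to C'$ be an equivariant chain map. Let $\varphi\in M^0$ be
a cocycle of internal degree $0$. Suppose that:
\begin{enumerate}
\item all $M^i$ and $H^i(M)$ are projective over $R$, and $H^i(M)=0$ for $i<0$;
\item the class $[\varphi]$ is invariant and has zero annihilator in $R$;
\item $\mu(\varphi\otimes-)\colon C\to C'$ is a homotopy equivalence over $R$.
\end{enumerate}
Then $C\cong C'$ in $\Crel$.
\end{lem}

\begin{proof}
By (1) and descending induction, the modules of cocycles and coboundaries of $M$
are projective. Hence the equivariant subcomplex
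\[
Q=(\cdots\to M^{-2}\to M^{-1}\to dM^{-1}\to0)
\]
is a bounded acyclic complex of projectives, and is contractible over $R$. By
(2), the sum $M'=Q+R\varphi$ is direct and stable under $\sll_2$, and the
projection $\pi\colon M'\to M'/Q=R$ is equivariant. Consider the equivariant maps
\[
C\xleftarrow{\ \pi\otimes1\ }M'\otimes C\xrightarrow{\ \mu\ }C'.
\]
The inclusion $c\mapsto\varphi\otimes c$ of $C$ in $M'\otimes C$ has the
contractible complement $Q\otimes C$, so it is a homotopy equivalence over $R$.
Its composites with the two arrows are the identity and $\mu(\varphi\otimes-)$.
Thus both arrows are homotopy equivalences over $R$.
\end{proof}

\section{\texorpdfstring{$\sll_2$}{sl(2)}-action on foams}\label{sec:foams}

\subsection{Webs and foams}
We use the webs and foams of \cite{RW} and \cite[Section 2]{ETW}. Webs lie in a
disk and may end on its boundary. Foams lie in the cylinder over the disk and are
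vertical along its side. They can be stacked, or glued side by side. Up to
isotopy, each foam is built from traces of isotopies and the basic foams listed
in Lemma~\ref{lem:kappa}.

A \emph{coloring} $c$ of a foam $F$ gives each facet of thickness $a$ an
$a$-element subset of $\{1,\dots,N\}$. At each binding, the thick facet must carry
the disjoint union of the subsets on the two thin ones. The facets whose subset
contains exactly one of $i$ and $j$ form a surface $F_{ij}(c)$.

A \emph{decoration} $P$ of $F$ is an $R$-linear combination of products of
symmetric polynomials placed on facets, in $a$ variables on a facet of thickness
$a$. A \emph{dot} is the variable of a facet of thickness $1$. Substituting the
$X_i$ prescribed by $c$ gives a polynomial $P(c)$. For closed $F$, the evaluation
of \cite{RW} is
\begin{equation}\label{eq:RW}
\langle PF\rangle=\sum_c\pm\,P(c)\prod_{i<j}(X_i-X_j)^{-\chi(F_{ij}(c))/2}\ \in R,
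\end{equation}
with signs depending only on $F$ and $c$.

The $R$-module $\Hom(\Gamma,\Gamma')$ is spanned by decorated foams from $\Gamma$
to $\Gamma'$, modulo the combinations all of whose closures evaluate to $0$. To
close a foam, one glues an identity foam around it, and then composes with
decorated foams from and to the empty web. By \eqref{eq:RW}, we may identify a
decoration $P$ with the function $c\mapsto P(c)$. The Lie algebra $\sll_2$ acts on
decorations through their values.

Let $\partial_0$ and $\partial_1$ denote bottom and top boundaries. For any foam
$F$, set
\[
\kappa_F(c)=\sum_{i<j}\bar\chi(F_{ij}(c))\,(X_i+X_j),\qquad
\bar\chi(S)=\chi(S)-\tfrac12\chi(\partial_0S)-\tfrac12\chi(\partial_1S).
\]

\begin{lem}\label{lem:kappa}
The function $\kappa_F$ is a decoration of $F$. It is additive under stacking and
gluing, and $\Le\kappa_F=2\deg F$. On basic foams it takes the following values.
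\[
\begin{array}{l|c|c}
F&\kappa_F&\deg F\\\hline
\text{isotopy, associativity}&0&0\\
\text{cup, cap}&(N-a)\sigma+a(E_1-\sigma)&-a(N-a)\\
\text{saddle}&-(N-a)\sigma-a(E_1-\sigma)&a(N-a)\\
\text{digon-cup, digon-cap}&b\sigma+a\sigma'&-ab\\
\text{zip, unzip}&-b\sigma-a\sigma'&ab
\end{array}
\]
Here $a$ is the thickness of the cup, cap or saddle. In the last two rows, $a$ and
$b$ are the thicknesses of the left and right thin facets. The sums of the
variables on the facets of thickness $a$ and $b$ are denoted $\sigma$ and $\sigma'$.
\end{lem}

\begin{proof}
The number $\bar\chi$ is additive by inclusion--exclusion, hence so is $\kappa$.
In the first row, every $F_{ij}(c)$ is a product and has $\bar\chi=0$. For a cup,
cap or saddle, let $I$ be its color and $J$ the complement of $I$. In the last two
rows, let $I$ and $J$ be the colors of the thin facets. Then $F_{ij}(c)$ is a
product unless one index lies in $I$ and the other in $J$. In that case it has a
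single critical point, and $\bar\chi=1$ in rows two and four, while $\bar\chi=-1$
in rows three and five. The table now follows from
\[
\sum_{i\in I,\,j\in J}(X_i+X_j)=|J|\sum_{i\in I}X_i+|I|\sum_{j\in J}X_j .
\]
The other claims hold in each row, as $\Le\sigma=-a$, $\Le\sigma'=-b$ and
$\Le E_1=-N$. By additivity they hold for all foams.
\end{proof}

\subsection{Green-dotted webs and the action}

\begin{dfn}
A \emph{twist} of a web $\Gamma$ is a $\Bbbk$-linear combination $\tau$ of $E_1$
and of the sums of variables on the edges of $\Gamma$. A \emph{green-dotted web}
$q^n\Gamma^\tau$ is a web with a grading shift $n$ and a twist $\tau$ such that
$\Le\tau=-n$ in $\Bbbk$. For a decorated foam
$PF\colon q^n\Gamma^\tau\to q^{n'}\Gamma'^{\,\tau'}$, whose degree is
$\deg P+\deg F+n'-n$, put
\begin{equation}\label{eq:action}
\Le(PF)=(\Le P)F,\qquad
\Lf(PF)=\bigl(\Lf P+(\tau'-\tau-\tfrac12\kappa_F)P\bigr)F,\qquad \Lh=-\deg .
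\end{equation}
\end{dfn}

\begin{prop}\label{prop:action}
These formulas make hom spaces between green-dotted webs into equivariant
modules. The Leibniz rule holds for stacking and for gluing.
\end{prop}

\begin{proof}
Put $\nu=\tau'-\tau-\frac12\kappa_F$. It is additive, which gives the Leibniz
rule. Since $\Le\nu=n-n'-\deg F$, we have
$[\Le,\Lf](PF)=(\Lh P+(\Le\nu)P)F=\Lh(PF)$. The other two relations of $\sll_2$
hold for degree reasons.

It remains to see that the operators descend to hom spaces. We may ignore twists,
since multiplication by $\tau'-\tau$ clearly descends. We have
\[
\Le(X_i-X_j)=0,\qquad \Lf(X_i-X_j)=(X_i+X_j)(X_i-X_j).
\]
Differentiating \eqref{eq:RW} term by term therefore gives
$g\langle PF\rangle=\langle g(PF)\rangle$ for $g=\Le,\Lf$ and $F$ closed. Suppose
that every closure $G\cup Z$ of a combination $Z$ evaluates to $0$. Then
$\langle G\cup gZ\rangle=g\langle G\cup Z\rangle-\langle gG\cup Z\rangle=0$.
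\end{proof}

\begin{rmk}\label{rmk:param}
The action used for links in \cite{QRSW23} has parameters $t_1=\frac12+r$ and
$t_2=\frac12-r$, with $r\in\Bbbk$. It differs from \eqref{eq:action} only in that
$\Lf$ multiplies the unzip and the digon-cup by $\pm(t_1b\sigma+t_2a\sigma')$
respectively, and the zip and the digon-cap by $\pm(t_2b\sigma+t_1a\sigma')$. This
is exactly what \eqref{eq:action} gives if every vertex of every web is twisted by
\[
-\tfrac r2(b\sigma-a\sigma').
\]
Indeed, zips and digon-cups create two vertices, unzips and digon-caps remove
two, and associativity preserves the sum of these twists.
\end{rmk}

\section{Link homology, definition and invariance}\label{sec:inv}

\subsection{Link homology}\label{sec:lh}
All complexes of green-dotted webs are bounded and have invariant differentials.
For two of them with the same boundary, the total hom complex $\HOM(C,C')$ is a
complex of equivariant modules. In particular, $\sll_2$ acts on homotopy classes
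of chain maps. By the Leibniz rule, composites, gluings and inverses of invariant
classes are invariant.

An upward crossing has the two resolutions
\[
\wI=\ \tikz[baseline=-.6ex,scale=.4]{\draw[->](-.5,-1)--(-.5,1);\draw[->](.5,-1)--(.5,1);}
\qquad\text{and}\qquad
\wB=\ \tikz[baseline=-.6ex,scale=.4]{\draw(-.6,-1)--(0,-.4)--(.6,-1);
\draw[double](0,-.4)--(0,.4);\draw[<->](-.6,1)--(0,.4)--(.6,1);}\ .
\]
Let $x_1,x_2$ be the dots at its bottom ends and $y_1,y_2$ those at its top ends,
from left to right. Put
\[
u=x_1+x_2=y_1+y_2,\qquad \omega(x)=\frac{(N-2)x+E_1}{2},\qquad
\theta=\frac{\omega(x_1)+\omega(x_2)}2=\frac{N-2}4\,u+\frac{E_1}2 .
\]
For a cup or cap of thickness $1$ we have $\frac12\kappa=\omega(x)$, and for a
saddle $\frac12\kappa=-\omega(x)$. To the positive and the negative crossing we
assign the complexes
\begin{equation}\label{eq:crossing}
q^{N}\wB^{\theta+u/2}\xrightarrow{\ \text{unzip}\ }q^{N-1}\wI^{\theta},
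\qquad\qquad
q^{1-N}\wI^{-\theta}\xrightarrow{\ \text{zip}\ }q^{-N}\wB^{-\theta-u/2},
\end{equation}
with $\wI$ in cohomological degree $0$. The terms are green-dotted webs because
$\Le\theta=1-N$ and $\Le u=-2$. Both differentials have degree $0$, with
$\tau'-\tau=-u/2$ and $\kappa=-u$, so they are invariant.

Gluing gives a complex $C(T)$ for every oriented tangle diagram $T$. For a diagram
$D$ of a link $L$, the cohomology of $\HOM(\emptyset,C(D))$ is an equivariant
module, denoted $\KR_N(L)$. Without the action it is the equivariant
$\gll_N$-homology of $L$.

We use the following standard facts, none of which involves $\sll_2$. They hold
over $\mathbb Z$, and hence over $\Bbbk$; see the remarks on integrality in
\cite{ETW}, and \cite[Section 2]{MWW}.

\begin{itemize}
\item[(K1)] Hom spaces between webs are free graded $R$-modules of finite rank.
The endomorphism ring of $n$ disjoint arcs of thickness $1$ is $A^{\otimes n}$,
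generated by their dots. See \cite{RW} and \cite[Section 2]{ETW}.
\item[(K2)] On the complex of a crossing, $x_1-y_2$ and $x_2-y_1$ are
null-homotopic, the homotopy being a zip or an unzip up to sign. Thus a dot on
$C(T)$ depends, up to homotopy, only on its component of $T$. This follows from
the foam relations in \cite[Section 2]{ETW}.
\item[(K3)] Every oriented Reidemeister move induces a homotopy equivalence of
degree $0$. Up to signs, three of these are as follows. Creating a positive curl
is the cup into the resolution $\wI$. Removing a negative curl is the cap out of
the resolution $\wI$. Creating two crossings between parallel strands has two
components: the identity into $\wI\wI$, and a zip followed by a digon-cup into
$\wB\wB$. See \cite[Section 7]{MSV} and \cite[Section 3]{ETW}.
\item[(K4)] Given a movie of a tangle cobordism $\Sigma$, compose these
equivalences with the cups, caps and saddles of the movie. The resulting homotopy
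class $[\Sigma]$ is unchanged by movie moves, so it depends only on the isotopy
class of $\Sigma$ relative to the boundary \cite[Theorem 4.5]{ETW}.
\end{itemize}

\subsection{Simple tangles and movies}
Call a tangle diagram \emph{simple} if, up to Reidemeister moves, it is obtained
from disjoint arcs by repeatedly attaching a crossing to two adjacent ends. A
single crossing is simple, and so are both sides of every Reidemeister move. The
next lemma uses the argument of \cite[Section 8]{BN} and \cite[Lemma 4.6]{ETW} in
all degrees.

\begin{lem}\label{lem:simple}
Let $T$ be simple with $n$ strands, and let $\varphi\colon C(T)\to C'$ be a
homotopy equivalence of degree $0$.
\begin{enumerate}
\item The cohomology of $\HOM(C(T),C')$ lies in cohomological degree $0$. It is
freely generated by $[\varphi]$ over the ring $A^{\otimes n}$ of dots on the
strands of $T$.
\item Every homotopy class $C(T)\to C'$ of degree $0$ is a $\Bbbk$-multiple of
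$[\varphi]$.
\item We have $\Le[\varphi]=\Lh[\varphi]=0$, and $\Lf[\varphi]=\lambda[\varphi]$
for a unique $\lambda\in A^{\otimes n}$ of degree $2$.
\end{enumerate}
\end{lem}

\begin{proof}
Composition with $\varphi$ reduces (1) to the case $\varphi=\mathrm{id}$. For
disjoint arcs it is then (K1). Reidemeister moves preserve it, as dots at the
boundary commute with all foams. Attaching a crossing is an equivalence of
homotopy categories, because by (K3) attaching the opposite crossing is an
inverse. It carries the dot of each strand to the dot of that strand by (K2). This
proves (1). Parts (2) and (3) follow, since $A^{\otimes n}$ vanishes in negative
degrees and is $\Bbbk$ in degree $0$.
\end{proof}

\begin{lem}\label{lem:movie}
Let $\Sigma$ be a tangle cobordism, given by a movie, with components $\Sigma_k$.
Let $\chi_k$ be the number of births and deaths on $\Sigma_k$ minus the number of
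saddles on it.
\begin{enumerate}
\item Inserting a dot on $\Sigma_k$ in a still of the movie gives a class
$x_k[\Sigma]$ which depends only on $k$.
\item If the Reidemeister moves in the movie induce invariant classes, then
$\Le[\Sigma]=0$ and $\Lf[\Sigma]=-\sum_k\chi_k\,\omega(x_k)[\Sigma]$.
\end{enumerate}
\end{lem}

\begin{proof}
A dot moves along a strand by (K2), and moves freely on a cup, cap or saddle. To
take it past a Reidemeister move, first slide it out of the disk of that move.
This proves (1). By \eqref{eq:action}, $\Le$ kills births, deaths and saddles,
while $\Lf$ multiplies a birth or death by $-\omega(x)$ and a saddle by
$\omega(x)$. Now (2) follows from (1) and the Leibniz rule.
\end{proof}

We now show that each Reidemeister map $\varphi$ has an invariant class. By
Lemma~\ref{lem:simple}(3), only $\Lf[\varphi]=0$ has to be checked.

\subsection{Reidemeister I}

\begin{prop}\label{prop:R1}
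First Reidemeister moves induce invariant classes.
\end{prop}

\begin{proof}
The resolution $\wI$ of a curl consists of an arc and a circle. Call their dots
$x$ and $z$. For either sign of the curl, the cup or cap $\varphi$ of (K3) has
$\tau'-\tau=\theta=\frac12(\omega(x)+\omega(z))$. Hence
\[
\Lf\varphi=(\theta-\omega(z))\varphi=\tfrac{N-2}4\,(x-z)\varphi .
\]
This is null-homotopic by (K2), since $x$ and $z$ lie on the same strand.
\end{proof}

\subsection{Reidemeister II}

\begin{prop}\label{prop:R2}
Second Reidemeister moves induce invariant classes.
\end{prop}

\begin{proof}
Suppose first that the strands are parallel. The sum $u$ is the same at the two
crossings, so their twists cancel on $\wI\wI$ and on $\wB\wB$. The identity has
$\kappa=0$, and a zip followed by a digon-cup has $\kappa=-u+u=0$. Thus
$\Lf\varphi=0$.

For oppositely oriented strands, consider the following movie, or its variant
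with all orientations reversed, or all crossings changed, or both.
\[
\begin{tikzpicture}[scale=.9]
\foreach \s in {0,3.4,6.8}{\draw[->](\s,-1)--(\s,1);\draw[<-](\s+2,-1)--(\s+2,1);}
\draw[->](5,0) arc(0:360:.6);
\draw[->](4.7,0) arc(0:360:.3);
\draw[->](8.55,0) arc(0:360:.5);
\draw[over,->](7.05,0) arc(180:540:.5);
\draw[->](12.2,1)..controls(12.2,.3)and(10.7,.7)..(10.7,0)
  ..controls(10.7,-.7)and(12.2,-.3)..(12.2,-1);
\draw[over,->](10.2,-1)..controls(10.2,-.3)and(11.7,-.7)..(11.7,0)
  ..controls(11.7,.7)and(10.2,.3)..(10.2,1);
\foreach \s in {2.7,6.1,9.5}{\node at(\s,0){$\rightsquigarrow$};}
\end{tikzpicture}
\]
Two nested circles with the same orientation are born between the strands. The
inner one is pushed partly out of the outer one, by a second move on
\emph{parallel} strands. Each circle is then joined to the adjacent strand by a
saddle.

Keep the left strand and its circle at one height above the page, and the right
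strand and its circle at another. The two sheets of the cobordism then lie in
disjoint hyperplanes, and in each hyperplane the birth cancels the saddle. So the
cobordism is isotopic to the trace of the move in question, and by (K4) it induces
$[\varphi]$. Both sheets have $\chi_k=0$. Hence $\Lf[\varphi]=0$ by
Lemma~\ref{lem:movie} and the parallel case.
\end{proof}

\subsection{Reidemeister III}

\begin{prop}\label{prop:R3}
Third Reidemeister moves, with any orientations, induce invariant classes.
\end{prop}

\begin{proof}
Let $\varphi\colon C(T)\to C(T')$ be the map. Number the strands $1,2,3$ from the
highest to the lowest, and now let $x_1,x_2,x_3$ denote their dots. By
Lemma~\ref{lem:simple},
\[
\Lf[\varphi]=(a_1x_1+a_2x_2+a_3x_3+bE_1)[\varphi],\qquad a_k,b\in\Bbbk .
\]
If $N=1$ then $x_k=E_1$, and we take all $a_k=0$.

Strands $1$ and $2$ cross once. Among their four ends, the outgoing end of $1$ is
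therefore adjacent to the incoming end of $2$. Join these two ends by an arc $J$
running just outside the disk. At most one end of strand $3$ lies between them; if
there is one, extend it under $J$. This gives diagrams $\widetilde T$ and
$\widetilde T'$ in which strand $3$ passes under a curl, in one of two ways:
\[
\newcommand{\curl}{\draw[over,->](-.6,.6)--(1,-1);
  \draw[over](-1,-1)--(.6,.6)..controls(1.3,1.3)and(-1.3,1.3)..(-.6,.6);
  \node[font=\scriptsize] at(.9,1.15){$J$};}
\begin{tikzpicture}[scale=.75]
\begin{scope}
\draw(-1.1,0)..controls(-.6,.55)and(.6,.55)..(1.1,0);\curl
\end{scope}
\node at(1.75,0){$\leftrightarrow$};
\begin{scope}[xshift=3.5cm]
\draw(-1.1,0)..controls(-.6,-.55)and(.6,-.55)..(1.1,0);\curl
\end{scope}
\node at(6.2,0){or};
\begin{scope}[xshift=8.8cm]
\draw(0,1.6)--(0,.9)..controls(0,.6)and(-.5,.4)..(-.5,0)
  ..controls(-.5,-.4)and(0,-.6)..(0,-1);\curl
\end{scope}
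\node at(10.45,0){$\leftrightarrow$};
\begin{scope}[xshift=12.1cm]
\draw(0,1.6)--(0,.9)..controls(0,.6)and(.5,.4)..(.5,0)
  ..controls(.5,-.4)and(0,-.6)..(0,-1);\curl
\end{scope}
\end{tikzpicture}
\]
In the second picture, undo the curl and then apply a second move. In the other
three, strand $3$ cuts a bigon off the loop; remove it by a second move and then
undo the curl. The first two pictures become the same crossingless diagram, and
the last two become the same diagram with one crossing.

Thus $\widetilde T$ and $\widetilde T'$ are simple, and are related by first and
second moves alone. By Propositions~\ref{prop:R1} and~\ref{prop:R2}, there is a
homotopy equivalence $C(\widetilde T)\to C(\widetilde T')$ of degree $0$ with
invariant class. Let $\widetilde\varphi$ be $\varphi$ extended by the identity. By
Lemma~\ref{lem:simple}(2), $[\widetilde\varphi]$ is a $\Bbbk$-multiple of this
invariant class. On the other hand, strands $1$ and $2$ now form a single strand.
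The Leibniz rule and (K2) give
\[
0=\Lf[\widetilde\varphi]=\bigl((a_1+a_2)x_1+a_3x_3+bE_1\bigr)[\widetilde\varphi].
\]
By Lemma~\ref{lem:simple}(1), the coefficient vanishes in $A^{\otimes2}$. If $N=1$
we are done. If $N\ge2$, then $x_1,x_3,E_1$ are linearly independent over $\Bbbk$,
so $a_1+a_2=a_3=b=0$. Joining strands $2$ and $3$ instead, so that strand $1$ passes
over a curl, gives $a_1=0$. Hence all four coefficients vanish.
\end{proof}

\subsection{Unframed and framed invariance}
A \emph{twist} of a link diagram $D$ is a $\Bbbk$-linear combination $\tau$ of
$E_1$ and of dots on the edges of $D$. If $\Le\tau=-n$, shifting and twisting every
term of $C(D)$ gives a complex $q^nC(D)^\tau$. The \emph{totals} of $\tau$ are the
coefficient of $E_1$ and, for each link component, the sum of the coefficients of
the dots on it.

\begin{thm}\label{thm:inv}
The isomorphism class of $\HOM(\emptyset,q^nC(D)^\tau)$ in $\Crel$ depends only on
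the oriented link, on $n$, and on the totals of $\tau$. In particular, the
equivariant module $\KR_N(L)$ is an invariant of $L$.
\end{thm}

\begin{proof}
Consider a disk in which the complex is $C(T)$ with $T$ simple, the twist $\tau$
being placed outside. Let $\varphi\colon C(T)\to C'$ be a homotopy equivalence of
degree $0$ with invariant class, and put $M=\HOM(C(T),C')$. Extend elements of $M$
by the identity outside the disk, and apply them to
$\HOM(\emptyset,q^nC(D)^\tau)$. This defines a chain map $\mu$, which is
equivariant by Proposition~\ref{prop:action}. The hypotheses of
Lemma~\ref{lem:roof} hold by (K1) and Lemma~\ref{lem:simple}(1). So replacing
$C(T)$ by $C'$ does not change the isomorphism class in $\Crel$.

First let $T$ be a crossing, let $x$ and $y$ be the dots at the two ends of one of
its strands, and let $a\in\Bbbk$. Take for $\varphi$ the identity foams
$C(T)\to C(T)^{a(y-x)}$. Then $\Lf\varphi=a(y-x)\varphi$ is null-homotopic by (K2).
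Hence twists can be moved freely along each component, and only their totals
matter. In particular they can be moved out of the disk of any Reidemeister move.
Now take for $\varphi$ the Reidemeister map, and use
Propositions~\ref{prop:R1}--\ref{prop:R3}.
\end{proof}

The framed theory of \cite[Section 4.1]{QRSW23} uses the action of
Remark~\ref{rmk:param} and the crossing complexes
\[
\wB\longrightarrow q^{-1}\wI^{-t_1x_1-t_2x_2},\qquad\qquad
q\,\wI^{\,t_2x_1+t_1x_2}\longrightarrow\wB,
\]
with $\wB$ in cohomological degree $0$. Once the vertex twists are included, the
complex of a crossing of sign $\epsilon$ is \eqref{eq:crossing}, shifted by
$t^\epsilon q^{-\epsilon N}$ and twisted by
\begin{equation}\label{eq:framed}
-\epsilon\Bigl(\frac N4\,u+\frac{E_1}2\Bigr)-\frac r2\bigl((x_1-y_2)+(y_1-x_2)\bigr).
\end{equation}
Write $C^{\mathrm{fr}}(D)$ for the resulting complex of a diagram $D$.

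\begin{cor}\label{cor:framed}
The isomorphism class of $\HOM(\emptyset,C^{\mathrm{fr}}(D))$ in $\Crel$ is an
invariant of the framed oriented link. It does not depend on $(t_1,t_2)$.
\end{cor}

\begin{proof}
Let $L'$ be the push-off of the whole link $L$ along the blackboard framing. For
each component $L_k$ put $w_k=\mathrm{lk}(L_k,L')$, so that the writhe is
$w=\sum_kw_k$. The second term of \eqref{eq:framed} contributes nothing to the
totals. The first contributes $-Nw_k/2$ on $L_k$ and $-w/2$ on $E_1$, and the
overall shift is $t^wq^{-Nw}$. These are invariants of the framed link, so
Theorem~\ref{thm:inv} applies.
\end{proof}

\begin{rmk}
The unframed complexes of \cite{QRSW23} are covered as well. Up to cohomological
shift, they are \eqref{eq:crossing} twisted by the second term of
\eqref{eq:framed} and by $\frac{Nr}2(y_1-y_2)$. All totals vanish, because two
closed curves in the plane have algebraic intersection number $0$.
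\end{rmk}

\section{Functoriality}\label{sec:funct}

\subsection{Foam category}
Let $\mathcal K$ be the category whose objects are complexes of closed
green-dotted webs, with morphism spaces $H^0\HOM(C,C')$. These are the inner hom
spaces of \cite[Section 5]{QRSW23}, taken up to homotopy. By
Proposition~\ref{prop:action}, they are graded $\sll_2$-modules and composition is
equivariant. In other words, $\mathcal K$ is enriched in graded $\sll_2$-modules.

\subsection{Link cobordisms}

\begin{thm}\label{thm:functor}
The assignments $D\mapsto C(D)$ and $\Sigma\mapsto[\Sigma]$ define a functor from
oriented links and cobordisms to $\mathcal K$. If $\Sigma$ has components
$\Sigma_k$, then
\begin{equation}\label{eq:cob}
\Le[\Sigma]=0,\qquad \Lh[\Sigma]=(N-1)\chi(\Sigma)[\Sigma],\qquad
\Lf[\Sigma]=-\sum_k\chi(\Sigma_k)\,\omega(x_k)[\Sigma].
\end{equation}
Isotopies induce invariant isomorphisms, so the $\sll_2$-module
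$\Hom_{\mathcal K}(C(D_0),C(D_1))$ depends only on the two links. The same
statements hold for $C^{\mathrm{fr}}$, framed links and framed cobordisms.
\end{thm}

\begin{proof}
We have a functor by (K4). The formula for $\Lh$ records the degree of $[\Sigma]$.
The other two follow from Lemma~\ref{lem:movie} and
Propositions~\ref{prop:R1}--\ref{prop:R3}. The trace of an isotopy consists of
annuli, so its class is invariant.

Now let $\Sigma$ be framed. Its push-off is disjoint from each $\Sigma_k$. Hence
the sum of the linking numbers $w_j$ over the boundary circles of $\Sigma_k$ is
the same at the bottom as at the top. So the shifts at the two ends agree, and the
same chain maps define a functor. The difference of the twists at the two ends
adds a term to $\Lf[\Sigma]$, which vanishes by Lemma~\ref{lem:movie}(1) and the
same equality.
\end{proof}

A concordance is \emph{ribbon} if it has a movie without deaths.

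\begin{cor}\label{cor:ribbon}
Every link concordance induces an $\sll_2$-equivariant map on homology. If there
is a ribbon concordance $\Sigma$ from $L_0$ to $L_1$, then $\KR_N(L_0)$ is a direct
summand of $\KR_N(L_1)$ as a bigraded equivariant module. The same holds in the
framed theory, for framed concordances.
\end{cor}

\begin{proof}
The components of a concordance are annuli, so the first claim follows from
\eqref{eq:cob}. It applies to $\Sigma$ and to the reversed concordance
$\overline\Sigma$. It remains to see that $[\overline\Sigma\circ\Sigma]$ is the
identity. We repeat the argument of Levine and Zemke with our coefficients; see
also \cite{Kang, CGLLSZ}.

By \cite{Zemke}, as stated in \cite[proof of Theorem 1]{LZ}, the surface
$\overline\Sigma\circ\Sigma$ is obtained up to isotopy from $L_0\times[0,1]$ and a
split collection of unknotted, unlinked spheres, by joining each sphere to
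$L_0\times[0,1]$ with one tube. Isotope each tube so that part of it is the
identity cobordism of a small crossingless circle. The neck-cutting relation
\cite[Section 2]{ETW} writes this identity as a sum of caps followed by cups,
decorated by dual bases $a_j$ and $b_j$ of $A$. The duality is for the trace
$\mathrm{tr}\colon A\to R$ which evaluates a decorated sphere.

Cut all the tubes, and return the resulting surface to its split position. Here
(K4) applies in the presence of dots, since Lemma~\ref{lem:movie}(1) lets us take
them out of the way of each movie move. Each sphere then contributes the factor
$\sum_ja_j\,\mathrm{tr}(b_j)=1$ to $L_0\times[0,1]$.
\end{proof}

\section{Specializations}\label{sec:special}

\subsection{The Rasmussen invariant}
Let $N=2$ and $\Bbbk=\QQ$. We normalize the Rasmussen invariant $s$ to be $2$ on
the positive trefoil, and write $\overline K$ for the mirror image of a knot $K$.

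\begin{thm}\label{thm:s}
The $R$-torsion of $\KR_2(K)$ is an $\sll_2$-submodule. The highest weight
$\mu(K)$ of the quotient satisfies
\[
\mu(K)-1=s(\overline K)=-s(K).
\]
\end{thm}

\begin{proof}
If $am=0$ with $0\neq a\in R$, then $a^2g(m)=g(a^2m)-2g(a)\,am=0$ for all
$g\in\sll_2$. So the torsion is a submodule.

Forgetting the action, $\gll_2$-homology is the Khovanov homology defined by the
Frobenius algebra $A$ \cite{BHPW}. In \eqref{eq:crossing} the oriented resolution
of a positive crossing is the target of the differential, so $\KR_2(K)$ is the
homology of $\overline K$ in the conventions of \cite{Khfrob}. Put $X=x-E_1/2$. Then
$X^2=E_1^2/4-E_2$, so $R=\QQ[X^2,E_1]$ and $A=\QQ[X,E_1]$. Thus $R\subset A$ is
obtained from the Frobenius extension $\QQ[X^2]\subset\QQ[X]$ by adjoining $E_1$.
If $H$ is the homology defined by the latter extension, then
\[
\KR_2(K)\cong H(\overline K)\otimes_\QQ\QQ[E_1].
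\]
By \cite[Proposition 8]{Khfrob}, $H(\overline K)$ modulo torsion is
$q^{-s(\overline K)-1}\QQ[X]$. So $\KR_2(K)$ modulo torsion is
$q^{-s(\overline K)-1}A$. Weights are the negatives of degrees, hence
$\mu(K)=s(\overline K)+1$.
\end{proof}

\begin{rmk}
This is the formula $s=\mu-1$ of \cite[Section 6.3]{QRSW23}, with the mirror
convention made explicit. The torsion is taken there over $\QQ[x]$. It has to be
understood over $\QQ[X]$, or equivalently over $R$, because $x=X+E_1/2$ acts
injectively on $H(\overline K)\otimes_\QQ\QQ[E_1]$.
\end{rmk}

\subsection{\texorpdfstring{$p$}{p}-DG structure}
Let $\Bbbk$ be a field of odd characteristic $p$.

\begin{thm}\label{thm:pdg}
In both the unframed and the framed theory, $\Le^p=\Lf^p=0$ on homology. For
$\partial=\Le$ or $\Lf$, the homology is thus a graded
$\Bbbk[\partial]/(\partial^p)$-module. This module, and hence its image in the
stable category, is a link invariant.

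If $p$ divides $N$, then the $\sll_2$-action and these statements descend to
non-equivariant homology. The Euler characteristic of the latter in the stable
category is the $\gll_N$-polynomial at a $2p$th root of unity.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:framed} we may take $r=0$, so that all twists have
coefficients in $\mathbb F_p$. On $\Bbbk[X_1,\dots,X_N]$, the operators $\Le^p$ and
$\Lf^p$ are derivations. They vanish, since $\Le^pX_i=0$ and
$\Lf^pX_i=p!\,X_i^{p+1}=0$. By \eqref{eq:action}, $\Le^p$ then kills every decorated
foam $PF$. For $\Lf$, fix a coloring, and write the value of
$\tau'-\tau-\frac12\kappa_F$ as $\sum_im_iX_i$ with integers $m_i\geq0$. Let
$Y=\prod_iX_i^{m_i}$. The operator induced on the value of $P$ is
\[
\Lf+\textstyle\sum_im_iX_i=Y^{-1}\circ\Lf\circ Y,
\]
whose $p$th power is zero. Invariance follows from Theorem~\ref{thm:inv} and
Corollary~\ref{cor:framed}.

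Suppose that $p$ divides $N$. Then $\Le E_1=-N=0$, so the ideal of elements of
positive degree in $R$ is stable under $\sll_2$. Tensoring with the quotient
$\Bbbk$ preserves equivariant maps and homotopy equivalences, so everything
descends. The Grothendieck group of the stable category of finite-dimensional
graded $\Bbbk[\partial]/(\partial^p)$-modules is
$\mathbb Z[q]/(1+q^2+\dots+q^{2p-2})$, and the class of a module is its graded
dimension \cite{Hopf}. The last claim follows, because the graded Euler
characteristic of $\gll_N$-homology is the $\gll_N$-polynomial \cite{KR}.
\end{proof}

\end{document}
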